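\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conj}[theorem]{Conjecture}

\def\SS{\mathfrak{S}}
\def\Destop{\mathrm{Destop}}
\def\Ascbot{\mathrm{Ascbot}}
\def\Rlmax{\mathrm{Rlmax}}
\def\Br{\mathrm{Br}}
\def\tp{\mathrm{tp}}
\def\cA{\mathcal{A}}
\def\Du{\mathfrak{D}}
\def\tR{\mathsf{R}}
\def\tO{\mathsf{O}}
\def\tA{\mathsf{A}}
\def\tD{\mathsf{D}}

\begin{document}

\title[A bijection preserving descent tops]{A bijection preserving descent tops for the patterns $231\oplus\sigma$ and $312\oplus\sigma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

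\begin{abstract}
For every nonempty permutation $\sigma$, we map the $(231\oplus\sigma)$-avoiding permutations bijectively onto the $(312\oplus\sigma)$-avoiding ones while keeping four set-valued statistics, among them the set of descent tops. This refines a theorem of Stankova and West. The case $\sigma=1$ proves the last two open equivalences in Burstein's conjectured classification of patterns of length $4$ by descent tops. We also find the generating function for Dumont permutations of the first kind avoiding any one of $2431$, $3142$, $3241$ and $4132$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A word of distinct numbers \emph{contains} a permutation $\tau$ if one of its subsequences, called an \emph{occurrence} of $\tau$, is order isomorphic to $\tau$. If there is no occurrence, the word \emph{avoids} $\tau$. We write $\SS_n$ for the set of permutations of $\{1,\ldots,n\}$ and $\SS_n(\Pi)$ for those that avoid every pattern in $\Pi$. For $\tau\in\SS_k$ and $\sigma\in\SS_l$, the permutations $\tau\oplus\sigma$ and $\tau\ominus\sigma$ are obtained by writing $\tau$ before $\sigma$ and then adding $k$ to the letters of $\sigma$, respectively $l$ to the letters of $\tau$. For a set $\Sigma$ of patterns, put $\tau\oplus\Sigma=\{\tau\oplus\sigma:\sigma\in\Sigma\}$.

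Two patterns are \emph{Wilf-equivalent} if they have equally many avoiders of each length. One of the few general results on this relation is the theorem of Stankova and West~\cite{SW} that $231\oplus\sigma$ and $312\oplus\sigma$ are Wilf-equivalent for every $\sigma$; see~\cite{Kit} for background. Much recent work asks which equivalences survive when a set-valued statistic is fixed. The set of \emph{descent tops} of $\pi=\pi_1\cdots\pi_n$ is
$$
\Destop(\pi)=\{\pi_i:\pi_i>\pi_{i+1}\},
$$
and two patterns are \emph{$\Destop$-Wilf-equivalent} if this set has the same distribution on their avoiders of each length. Burstein proved that $231$ and $312$ are equivalent in this sense and proposed the following classification~\cite[Conjecture~11]{Bu}.

\begin{conj}[Burstein]\label{conj:B}
The $\Destop$-Wilf-equivalence classes in $\SS_4$ with more than one member are
\begin{gather*}
\{1243,3412\},\quad\{1423,2413\},\quad\{2143,3421\},\\
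\{2314,3124\},\quad\{2431,3142,3241,4132\}.
\end{gather*}
\end{conj}

The list comes from a computer enumeration, which separates the patterns that are not listed together. We have not repeated that finite computation; the open problem is to prove the listed equivalences. Zhou, Zang and Yan~\cite{ZZY} proved them for $\{1423,2413\}$ and $\{3142,3241,4132\}$. In October 2026, Dong, Liu and Zhao~\cite{DLZ} settled $\{2143,3421\}$, and Zhang and Zhao~\cite{ZZ} settled both $\{2143,3421\}$ and $\{1243,3412\}$. This leaves the pair $\{2314,3124\}$ and the place of $2431$.

We show that both remaining cases follow from one refinement of the Stankova--West theorem, valid for patterns of all lengths. Three more statistics enter its statement. Let $\Ascbot(\pi)=\{\pi_i:\pi_i<\pi_{i+1}\}$ be the set of \emph{ascent bottoms}. Let $\Rlmax(\pi)$ be the set of \emph{right-to-left maxima}, the letters that exceed every letter to their right. Following Chen and Lin~\cite{CL}, let $\Br(\pi)$ be the set of right-to-left maxima $\pi_i$ with $\pi_{i-1}<\pi_i$, where $\pi_0=0$.

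\begin{theorem}\label{thm:main}
For every nonempty set $\Sigma$ of nonempty permutations, there is a bijection
$$
\alpha:\SS_n(231\oplus\Sigma)\rightarrow\SS_n(312\oplus\Sigma)
$$
that preserves $(\Destop,\Ascbot,\Rlmax,\Br)$.
\end{theorem}

\begin{corollary}\label{cor:B}
For every nonempty permutation $\sigma$, the patterns $231\oplus\sigma$ and $312\oplus\sigma$ are $\Destop$-Wilf-equivalent, and so are $213\ominus\sigma$ and $132\ominus\sigma$. Consequently, every equivalence in Conjecture~\ref{conj:B} holds.
\end{corollary}

The proofs of the Stankova--West theorem in~\cite{SW,Jel,BS} go through fillings of Ferrers boards, and they keep the right-to-left maxima in their positions. No such bijection can preserve descent tops. Indeed, the permutations of the form $a\,b\,5\,c\,4$ with descent top set $\{5\}$ are $12534$, $13524$ and $23514$. All three avoid $3124$, but only two avoid $2314$.

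We use instead a bijection in the style of the one by which Chen and Lin~\cite{CL} proved a conjecture of Gao and Kitaev. Both classes are cut into blocks, a few letters are removed, and the bijection is applied recursively. The induction hypothesis carries the adjacency information needed to put the letters back. Block decompositions with respect to a threshold value also underlie~\cite{ZZY,ZZ}. The new point here is a single reduction, a shift of blocks followed by a deletion, that works in both classes and has the same outcomes in each.

Conjecture~\ref{conj:B} arose from conjectures of Burstein and Jones~\cite{BJ} and of Archer and Lauderdale (see~\cite{Bu}) on \emph{Dumont permutations of the first kind}. These are the $\pi\in\SS_{2n}$ with $\Destop(\pi)=\{2,4,\ldots,2n\}$. Let $\Du_{2n}(\tau)$ be the set of those that avoid $\tau$. Our reduction also counts some of these sets.

\begin{theorem}\label{thm:dumont}
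For $\tau\in\{2431,3142,3241,4132\}$,
\begin{align*}
\sum_{n\geq0}|\Du_{2n}(\tau)|\,t^n&=\biggl(\frac{54t}{(1-t)(1+34t+t^2)-(1-14t+t^2)^{3/2}}\biggr)^{1/2}\\
&=1+t+3t^2+15t^3+99t^4+\cdots.
\end{align*}
Moreover, $|\Du_{2n}(2314)|=|\Du_{2n}(3124)|$, and this sequence has an algebraic generating function.
\end{theorem}

Section~\ref{sec:2} treats the patterns $2314$ and $3124$. Section~\ref{sec:3} builds $\alpha$ from that case. In Section~\ref{sec:4} we deduce Corollary~\ref{cor:B}, turn the reduction into a succession rule, and prove Theorem~\ref{thm:dumont}.

\section{A bijection between $\SS_n(2314)$ and $\SS_n(3124)$ via block decompositions}\label{sec:2}

Every letter of a permutation has exactly one of the following four \emph{types}:
\begin{itemize}
\item[$\tR$:] a right-to-left maximum that is immediately preceded by a smaller letter;
\item[$\tO$:] any other right-to-left maximum;
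\item[$\tA$:] an ascent bottom;
\item[$\tD$:] a descent top that is not a right-to-left maximum.
\end{itemize}
The \emph{type word} $\tp(\pi)$ lists the types of the letters from the largest to the smallest. For example, $\tp(4137265)=\tR\tR\tO\tD\tA\tA\tA$. The type word determines the four statistics of Theorem~\ref{thm:main}, because every right-to-left maximum except the smallest is a descent top.

\begin{theorem}\label{thm:four}
There is a bijection $\varphi:\SS_n(2314)\rightarrow\SS_n(3124)$ that preserves the type word.
\end{theorem}

Throughout this section $\tau\in\{231,312\}$, and $\cA_\tau(\omega)$ is the set of $(\tau\oplus1)$-avoiding permutations with type word $\omega$. After deleting or inserting letters, we identify a word with the permutation that is order isomorphic to it. A \emph{factor} is a subsequence of adjacent letters. We first dispose of the type $\tO$.

\begin{lemma}\label{lem:O}
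For any words $\xi$ and $\eta$, deleting the letter that corresponds to the displayed $\tO$ is a bijection from $\cA_\tau(\xi\tO\eta)$ to $\cA_\tau(\xi\eta)$.
\end{lemma}

\begin{proof}
A letter $x$ has type $\tO$ exactly when it stands immediately after the last letter $y$ greater than $x$, or at the beginning if there is no such $y$. So there is a unique way to reinsert it. The presence of $x$ does not affect which other letters are right-to-left maxima, and $y$ is one of them. The letter after $x$ is not preceded by a smaller letter, with or without $x$. Hence no other letter changes its type. Finally, $x$ can only be the last letter of an occurrence of $\tau\oplus1$, and then it can be replaced by $y$.
\end{proof}

Now fix words $\xi,\eta$ and an integer $k\geq0$, and put
$$
\omega=\xi\,\tR\tD^k\tA\,\eta,\qquad
\Omega=\{\xi\,\tO\tD^j\eta:0\leq j\leq k+1\}\cup\{\xi\,\tR\tD^j\eta:0\leq j\leq k\}.
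$$
Let $\pi$ have type word $\omega$ or a type word in $\Omega$. Call the letters that correspond to $\xi$ \emph{large}, and denote by $m$ the next letter, which has type $\tR$ or $\tO$. Call the letters that correspond to $\tD^k\tA$ or $\tD^j$ \emph{middle}, and those that correspond to $\eta$ \emph{small}. The least middle letter, if there is one, is denoted by $v$. Write
$$
\pi=P\,m\,Q.
$$
Since $m$ is a right-to-left maximum and no middle letter is one, $Q$ consists of small letters. A \emph{block} is a maximal factor of small letters in $P$.

\begin{proposition}\label{prop:stru}
Let $\pi$ be as above.
\begin{itemize}
\item[1.] If $\pi$ avoids $2314$, then the middle letters appear in decreasing order.
\item[2.] If $\pi$ avoids $3124$, then the middle letters split into \emph{runs}, each a factor of the form $y\,(y-1)\cdots(y-i)$, and the runs appear in increasing order.
\end{itemize}
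\end{proposition}

\begin{proof}
Let $y\neq v$ be a middle letter. It has type $\tD$, so it is followed by a letter $y'<y$. If $y-1$ is to the left of $y$, then $(y-1)\,y\,y'\,m$ is an occurrence of $2314$. This proves item~1. If $y-1$ is to the right of $y$ and $y'\neq y-1$, then $y\,y'\,(y-1)\,m$ is an occurrence of $3124$. So in the second case $y-1$ either follows $y$ immediately or lies to its left, which proves item~2.
\end{proof}

We use two operations on $P$. Both leave $m$ and $Q$ in place.

\smallskip
\noindent{\bf Shifting.} Suppose that $P$ ends with a small letter and that $v$ is followed by a letter that is not small. Then $P$ factors uniquely as on the left below, where $q\geq1$, the $b_i$ are blocks, and the $e_i$ are nonempty words without small letters. The \emph{shift} of $P$ is the word on the right:
\begin{equation}\label{eq:shift}
P=P_0\,v\,e_1b_1\,e_2b_2\cdots e_qb_q
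\quad\longmapsto\quad
\widetilde P=P_0\,v\,b_1e_1\,b_2e_2\cdots b_qe_q.
\end{equation}
A word is the shift of a unique word whenever $v$ is followed in it by a small letter and its last letter is not small.

\smallskip
\noindent{\bf Padding.} To \emph{$\tau$-pad} $P$ with $\ell\geq0$ letters, append $\ell$ new middle letters in decreasing order. The new letters are smaller than all old middle letters if $\tau=231$, and greater than all of them if $\tau=312$.

\begin{lemma}\label{lem:types}
The types of the large and small letters are not changed by shifting $P$, nor by appending or deleting a suffix of $P$ that consists of middle letters.
\end{lemma}

\begin{proof}
The types of the small letters depend only on the blocks and on $Q$. The types of the large letters depend only on the sequence of maximal factors of large letters, and on whether $P$ begins with a large letter. The operations change none of these data.
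\end{proof}

\begin{lemma}\label{lem:shift}
Let $P$ and $\widetilde P$ be as in~\eqref{eq:shift}. If $\tau=231$, assume that all letters of the $e_i$ are large. Then $PmQ$ avoids $\tau\oplus1$ if and only if $\widetilde PmQ$ does.
\end{lemma}

\begin{proof}
Suppose that one of the two words avoids $\tau\oplus1$ while the other has an occurrence. The two words order all pairs of letters alike, except for the pairs made of a letter of some $b_i$ and a letter of $e_i$. So the occurrence includes such a \emph{reversed pair}. Its least letter is therefore small and its last letter is not, so it uses no letter of $Q$. In each case below we reach a contradiction by finding an occurrence in the avoiding word. Note that distinct factors $e_i$ are separated by a block in both words.

Let $\tau=231$, and let the occurrence be $x\,y\,s\,z$ with $s<x<y<z$. Here $s$ is small. By the assumption on the $e_i$, the letter $z$ is large, and it lies in some $e_i$.
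\begin{itemize}
\item Suppose that $y$ lies in some $e_i$. Then $y$ and $z$ lie in different such factors, since $s$ is between them. The avoiding word has a small letter $s'$ between $y$ and $z$, and $v\,y\,s'\,z$ is an occurrence.
\item Suppose that $y$ lies in some $b_i$. Then $x$, $y$ and $s$ are small, and $x\,y\,s\,m$ is an occurrence.
\item Suppose that $y$ lies in $P_0v$. Then $x$ lies in $P_0$, so $s$ belongs to the reversed pair and is to the right of $v$. If $x<v$, then $x\,v\,s\,m$ is an occurrence. If $x>v$, then $y\neq v$ and $x\,y\,v\,z$ is an occurrence.
\end{itemize}

Let $\tau=312$, and let the occurrence be $y\,s\,x\,z$ with $s<x<y<z$. Again $s$ is small. The word $b_1\cdots b_q$ is decreasing, since an increasing pair in it would form $3124$ with $v$ and $m$ in both words.
\begin{itemize}
\item Suppose that $s$ lies in $P_0$. Then so does $y$, and the reversed pair consists of $x$ in some $b_i$ and $z$ in $e_i$. If $y<m$, then $y\,s\,x\,m$ is an occurrence. If $y>m$, then $y\,s\,v\,z$ is one.
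\item Suppose that $s$ lies in some $b_i$. Then $x$ is not small, so it lies in one of $e_1,\ldots,e_q$, and $y>x>v$. If $y$ lies in $P_0$, then $y\,v\,x\,z$ is an occurrence. Otherwise $y$ and $x$ lie in different factors among $e_1,\ldots,e_q$. The avoiding word then has a small letter $s'$ between them, and $y\,s'\,x\,z$ is an occurrence.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:pad}
Let $P'mQ$ avoid $\tau\oplus1$ and have its type word in $\Omega$. If $\widetilde P$ is obtained by $\tau$-padding $P'$, then $\widetilde PmQ$ avoids $\tau\oplus1$.
\end{lemma}

\begin{proof}
An occurrence must use a new letter. If its last letter is new, then its other letters are old, since the new letters decrease. Replacing the last letter by $m$ then gives an occurrence in $P'mQ$, which is impossible. So the last letter is old, lies to the right of a new letter and exceeds it. Hence it is $m$, and the third letter of the occurrence is new.

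If $\tau=231$, the first two letters form an increasing pair of middle letters. But the middle letters of $\widetilde P$ decrease, by Proposition~\ref{prop:stru} and the definition of padding. If $\tau=312$, the first letter lies between the third letter and $m$ in value, so it is new. Then the first three letters are all new and hence decreasing, again a contradiction.
\end{proof}

\noindent{\bf The reduction $\rho$.} Let $\pi=PmQ$ have type word $\omega$. The last letter of $P$ is less than $m$, so it is either small or the middle letter $v$ of type $\tA$.
\begin{itemize}
\item[(a)] If $P$ ends with $v$, put $\widetilde P=P$. Otherwise let $\widetilde P$ be the shift of $P$.
\item[(b)] Delete from $\widetilde P$ its longest suffix of middle letters, obtaining $P'$, and put $\rho(\pi)=P'mQ$.
\end{itemize}
This definition does not involve $\tau$.

\begin{proposition}\label{prop:rho}
For each $\tau\in\{231,312\}$, the map $\rho$ restricts to a bijection
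$$
\rho_\tau:\cA_\tau(\omega)\rightarrow\bigsqcup_{\omega'\in\Omega}\cA_\tau(\omega').
$$
\end{proposition}

\begin{proof}
Let $\pi\in\cA_\tau(\omega)$. By Lemma~\ref{lem:types}, the large and small letters keep their types in $\rho(\pi)$. Every surviving middle letter has type $\tD$. Indeed, if $\widetilde P=P$, then $v$ is deleted and the survivors keep their successors. After a shift, $v$ and the last letters of $e_1,\ldots,e_{q-1}$ are followed by blocks, the last letter of $e_q$ is large or is deleted, and all other surviving middle letters keep their successors. If nothing is deleted, then $P'$ ends with a large letter and $m$ has type $\tO$. Thus $\tp(\rho(\pi))\in\Omega$. By Lemma~\ref{lem:shift}, whose hypothesis follows from Proposition~\ref{prop:stru}, the word $\widetilde PmQ$ avoids $\tau\oplus1$. So does its subword $\rho(\pi)$.

We now give the inverse. Let $\pi'=P'mQ$ avoid $\tau\oplus1$, have its type word in $\Omega$, and have $j$ middle letters. These have type $\tD$, so $P'$ does not end with a middle letter. Let $\widetilde P$ be obtained by $\tau$-padding $P'$ with $k+1-j$ letters, and let $v$ be its least middle letter. Every middle letter of $\widetilde P$, except possibly the last letter of $\widetilde P$, is followed by a smaller letter. There are two cases.
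\begin{itemize}
\item If $\widetilde P$ ends with $v$, put $P=\widetilde P$.
\item Otherwise $v$ is followed by a small letter. The last letter of $\widetilde P$ is not small: it is new if $j\leq k$, and it is large if $j=k+1$, because $m$ then has type $\tO$. Let $P$ be the word whose shift is $\widetilde P$.
\end{itemize}
Put $\lambda_\tau(\pi')=PmQ$. In both cases $m$ is preceded by a smaller letter, $v$ is followed by a greater letter, and every other middle letter is followed by a smaller one. With Lemma~\ref{lem:types}, this shows that $\lambda_\tau(\pi')$ has type word $\omega$. It avoids $\tau\oplus1$ by Lemmas~\ref{lem:pad} and~\ref{lem:shift}; for $\tau=231$ the latter applies because the middle letters of $\widetilde P$ decrease. Since $P'$ does not end with a middle letter, $\rho(\lambda_\tau(\pi'))=\pi'$.

It remains to show that $\lambda_\tau(\rho(\pi))=\pi$ for $\pi\in\cA_\tau(\omega)$. The word $\widetilde P$ in step~(a) ends with $v$ exactly when no shift was made. So it is enough to check that $\widetilde P$ is a $\tau$-padding of $P'$. For $\tau=231$ this is immediate from Proposition~\ref{prop:stru}.

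For $\tau=312$, we claim that the deleted suffix is either empty or the last run of $P$, which consists of the greatest middle letters in decreasing order. Note that $v$ ends the first run. So if $P$ ends with $v$, there is only one run, and it is deleted. Otherwise the deleted letters form a suffix of $e_q$, and they decrease because they are descent tops of $\pi$. If there are any, they include the last middle letter of $P$, so they all lie in the last run. That run is a factor of $P$ and is not the first run, so it lies in $e_q$ and is deleted entirely. This proves the claim.
\end{proof}

\noindent{\bf The construction of $\varphi$.} Let $\pi$ avoid $2314$. We use recursion on the length of $\pi$ plus its number of ascents.
\begin{itemize}
\item If $\pi$ is empty, then so is $\varphi(\pi)$.
\item If $\tp(\pi)=\xi\tO\eta$ with no $\tO$ in $\xi$, delete the letter of this $\tO$, apply $\varphi$, and reinsert the letter as in Lemma~\ref{lem:O}.
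\item Otherwise $\tp(\pi)$ is nonempty and has no $\tO$. It begins with $\tR$, since the largest letter is a right-to-left maximum. It contains $\tA$, since a decreasing permutation has only letters of type $\tO$. So we can write $\tp(\pi)=\xi\tR\tD^k\tA\eta$, where the displayed $\tA$ is the first one. With these $\xi$, $k$ and $\eta$, put
$$
\varphi(\pi)=\rho_{312}^{-1}\bigl(\varphi(\rho_{231}(\pi))\bigr).
$$
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
We show that $\varphi$ maps $\cA_{231}(\omega)$ bijectively onto $\cA_{312}(\omega)$ for every word $\omega$, by induction on the length of $\omega$ plus its number of symbols $\tA$. This is clear for the empty word. If $\omega$ contains $\tO$, use Lemma~\ref{lem:O}. If $\omega$ has no $\tO$, begins with $\tR$ and contains $\tA$, use Proposition~\ref{prop:rho}; the words in $\Omega$ are no longer than $\omega$ and have one $\tA$ fewer. In all other cases both sets are empty.
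\end{proof}

\begin{example}
The table shows that $\varphi(4137265)=2437165$. The middle column is computed downwards by the deletions and by $\rho_{231}$. The last column is then computed upwards by the insertions and by $\rho_{312}^{-1}$.
$$
\begin{array}{l|l|l}
\text{type word}&\text{avoiding }2314&\text{avoiding }3124\\ \hline
\tR\tR\tO\tD\tA\tA\tA&4137265&2437165\\
\tR\tR\tD\tA\tA\tA&413625&243615\\
\tR\tO\tD\tD\tA\tA&413265&243165\\
\tR\tD\tD\tA\tA&41325&24315\\
\tR\tD\tA&213&213\\
\tO&1&1
\end{array}
$$
Both permutations in the first row have descent top set $\{4,6,7\}$.
\end{example}

\section{The bijection $\alpha$ and proof of Theorem~\ref{thm:main}}\label{sec:3}

We pass from $\Sigma=\{1\}$ to an arbitrary $\Sigma$ by adapting the colouring argument of Babson and West~\cite{BW} and Backelin, West and Xin~\cite{BWX}. In their argument the letters outside a Ferrers board keep their positions. Here they keep only their relative order.

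For a word $w$ of distinct positive integers, consider the least letters of all occurrences in $w$ of patterns from $\Sigma$. The greatest of these letters is the \emph{level} $h(w)$, and $h(w)=0$ if there is no occurrence. A letter $\pi_i$ of $\pi\in\SS_n$ is \emph{covered} if $\pi_i<h(\pi_{i+1}\cdots\pi_n)$, and \emph{exposed} otherwise. The last letter is exposed, so for $n\geq1$ we can write
$$
\pi=B_1g_1B_2g_2\cdots B_rg_r,
$$
where $K=g_1\cdots g_r$ is the subword of exposed letters and the words $B_i$ may be empty. Put $h_i=h(g_i\cdots g_r)$ and $h_{r+1}=0$, so that $h_1\geq\cdots\geq h_{r+1}$.

\begin{lemma}\label{lem:cover}
With this notation, the following statements hold.
\begin{itemize}
\item[1.] We have $g_i>h_{i+1}$ and $g_i\geq h_i$, and every letter of $B_i$ is less than $h_i$.
\item[2.] Distribute the covered letters in any way into words $B'_1,\ldots,B'_r$ such that every letter of $B'_i$ is less than $h_i$. Then $\pi'=B'_1g_1\cdots B'_rg_r$ again has exposed subword $K$.
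\item[3.] Such a permutation $\pi'$ contains a pattern from $\tau\oplus\Sigma$ if and only if, for some $i$, the letters of $B'_1\cdots B'_i$ that are less than $h_i$ contain $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
An occurrence that realizes the level of a suffix of $\pi$ uses no covered letter. Otherwise the occurrence that covers this letter would have a greater least letter. So the suffix after a letter of $B_i$ has level $h_i$, and the suffix after $g_i$ has level $h_{i+1}$. Hence the letters of $B_i$ are less than $h_i$, and $g_i>h_{i+1}$. If $h_i>h_{i+1}$, then an occurrence realizing $h_i$ uses $g_i$, so $h_i\leq g_i$. This proves item~1.

Consider a suffix of $\pi'$ whose first letter from $K$ is $g_i$. Its letters outside $K$ are less than $h_i$, so its level is $h_i$. Item~2 follows.

Finally, $\pi'$ contains a pattern from $\tau\oplus\Sigma$ exactly when it has an occurrence of $\tau$ whose letters are all less than the level of the suffix following that occurrence. These letters are then all covered. If the last of them lies in $B'_i$, that level is $h_i$. This gives item~3.
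\end{proof}

\noindent{\bf The construction of $\alpha$.} Put $\hat h_i=h_i-i/(r+1)$. Then $\hat h_1>\cdots>\hat h_r$, and an integer is less than $\hat h_i$ exactly when it is less than $h_i$. Define
$$
\hat\pi=B_1\hat h_1B_2\hat h_2\cdots B_r\hat h_r.
$$
The right-to-left maxima of $\hat\pi$ are $\hat h_1,\ldots,\hat h_r$. In an occurrence of $\tau\oplus1$ in $\hat\pi$, the last letter may be taken to be some $\hat h_i$, and the other letters then lie in $B_1\cdots B_i$. So by Lemma~\ref{lem:cover}, $\pi$ avoids $\tau\oplus\Sigma$ if and only if $\hat\pi$ avoids $\tau\oplus1$.

Extend $\varphi$ to words of distinct real numbers by order isomorphism. For $\pi\in\SS_n(231\oplus\Sigma)$, the word $\varphi(\hat\pi)$ has the same right-to-left maxima as $\hat\pi$. It therefore has the form $B'_1\hat h_1\cdots B'_r\hat h_r$, where every letter of $B'_i$ is less than $h_i$. Define
$$
\alpha(\pi)=B'_1g_1\cdots B'_rg_r.
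$$

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix the exposed subword $K$. By Lemma~\ref{lem:cover}, the map $\pi\mapsto\hat\pi$ is a bijection from the permutations in $\SS_n$ with exposed subword $K$ to the words on the letters of $\hat\pi$ whose right-to-left maxima are exactly $\hat h_1,\ldots,\hat h_r$. By Theorem~\ref{thm:four}, $\alpha$ is therefore a bijection from $\SS_n(231\oplus\Sigma)$ to $\SS_n(312\oplus\Sigma)$ that preserves $K$.

The letter $\hat h_i$ has type $\tR$ in $\hat\pi$ exactly when $B_i$ is nonempty. Hence $B'_i$ is empty if and only if $B_i$ is. By item~1 of Lemma~\ref{lem:cover}, $g_i$ exceeds all letters of $B_i$ and of $B_{i+1}$. This has the following consequences.
\begin{itemize}
\item A covered letter is a descent top of $\pi$ if and only if it has type $\tD$ in $\hat\pi$.
\item For $i<r$, the letter $g_i$ is a descent top if and only if $B_{i+1}$ is nonempty or $g_i>g_{i+1}$.
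\item The right-to-left maxima of $\pi$ are those of $K$. Such a letter $g_i$ belongs to $\Br(\pi)$ if and only if $i=1$, or $B_i$ is nonempty, or $g_{i-1}<g_i$.
\end{itemize}
The same statements hold for $\alpha(\pi)$. So $\alpha$ preserves $\Destop$, $\Rlmax$ and $\Br$. It also preserves $\Ascbot$, which is the complement of $\Destop\cup\{g_r\}$.
\end{proof}

\section{Burstein's conjecture and Dumont permutations}\label{sec:4}

\subsection{The remaining cases of Burstein's conjecture}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
The first equivalence is Theorem~\ref{thm:main} with $\Sigma=\{\sigma\}$. Let $\pi^c$ be the complement of $\pi\in\SS_n$, obtained by replacing each letter $x$ by $n+1-x$. Then
$$
\Destop(\pi^c)=\{n+1-x:x\in\Ascbot(\pi)\}.
$$
The complements of $213\ominus\sigma$ and $132\ominus\sigma$ are $231\oplus\sigma^c$ and $312\oplus\sigma^c$. Since $\alpha$ preserves $\Ascbot$, the second equivalence follows.

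For $\sigma=1$ we obtain the equivalence of $2314$ with $3124$, and of $3241$ with $2431$. By~\cite{ZZY}, the patterns $3142$, $3241$ and $4132$ are $\Destop$-Wilf-equivalent, and so are $1423$ and $2413$. By~\cite{DLZ,ZZ}, so are $2143$ and $3421$, and by~\cite{ZZ}, so are $1243$ and $3412$. This exhausts the list.
\end{proof}

\subsection{A succession rule for type words}

Let $N(\omega)=|\cA_{231}(\omega)|=|\cA_{312}(\omega)|$. Lemma~\ref{lem:O} and Proposition~\ref{prop:rho} give $N(\xi\tO\eta)=N(\xi\eta)$ and
\begin{equation}\label{eq:rec}
N(\xi\tR\tD^k\tA\eta)=\sum_{j=0}^{k+1}N(\xi\tD^j\eta)+\sum_{j=0}^{k}N(\xi\tR\tD^j\eta).
\end{equation}
These are rewriting relations in the spirit of the matrix ansatz of~\cite{DEHP}. To apply them, read $\omega$ from left to right while keeping a \emph{label}, which is a word over $\{\tR,\tD\}$ and is initially empty.
\begin{itemize}
\item Reading $\tO$ leaves the label unchanged. Reading $\tR$ or $\tD$ appends that symbol.
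\item Reading $\tA$ requires the label to end with $\tR\tD^k$ for some $k\geq0$. This suffix is replaced either by $\tR\tD^j$ with $0\leq j\leq k$, in which case the $\tR$ is \emph{kept}, or by $\tD^j$ with $0\leq j\leq k+1$, in which case it is \emph{erased}.
\end{itemize}
A sequence of such steps is called a \emph{history}.

\begin{lemma}\label{lem:hist}
The number of histories that read $\omega$ and end with the empty label is $N(\omega)$.
\end{lemma}

\begin{proof}
For a factorization $\omega=\omega'\omega''$, sum $N(L\omega'')$ over the histories that read $\omega'$, where $L$ is the final label. This sum does not depend on the factorization, by the two relations above and because $N$ vanishes on words beginning with $\tD$ or $\tA$. It equals $N(\omega)$ when $\omega'$ is empty. When $\omega''$ is empty it counts the required histories, since $N(L)=0$ for every nonempty word $L$ over $\{\tR,\tD\}$.
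\end{proof}

Regard $\tR,\tO,\tA,\tD$ as noncommuting variables, and let $z$ commute with them. Consider the histories that begin by reading $\tR$, never erase this $\tR$, and end with a label $\tR\tD^k$. Let $U(z)$ be the sum, over these histories, of $z^k$ times the word read. Put $\Delta U=(U(z)-U(1))/(z-1)$.

\begin{proposition}\label{prop:fun}
We have
\begin{equation}\label{eq:U}
U=\tR+U(\tO+z\tD)+(U+\Delta U)\tA+U\bigl((1+z)U+\Delta U\bigr)\tA
\end{equation}
and
\begin{equation}\label{eq:T}
\sum_\omega N(\omega)\,\omega=\bigl(1-\tO-U(1)\tA\bigr)^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
The operator $1+\Delta$ sends $z^k$ to $1+z+\cdots+z^k$, and $1+z+\Delta$ sends $z^k$ to $1+z+\cdots+z^{k+1}$. Hence $H(z)=((1+z)U+\Delta U)\tA$ counts the histories that begin by reading $\tR$ and stop when this $\tR$ is erased, with $z$ marking the length of the label that remains.

Classify the histories counted by $U$ according to their last step. This step reads the initial $\tR$, or reads $\tO$ or $\tD$, or reads $\tA$ and keeps the first $\tR$, or reads $\tA$ and erases a later $\tR$. In the last case, cut the history just before that later $\tR$ is read. The two pieces are counted by $U$ and $H$. This gives~\eqref{eq:U}.

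A label that begins with $\tD$ can never become empty. So a history that ends with the empty label is a sequence of steps $\tO$ and of histories counted by $H(0)=U(1)\tA$. Lemma~\ref{lem:hist} now gives~\eqref{eq:T}.
\end{proof}

Setting all four variables equal to $t$ in~\eqref{eq:T} gives the coefficients $1,1,2,6,23,103,512,\ldots$, in agreement with B\'ona's enumeration~\cite{Bona} of the $1342$-avoiding permutations.

\subsection{The generating functions for Dumont permutations}

We need the following theorem of Notarantonio and Yurkevich~\cite{NY}, which extends a result of Bousquet-M\'elou and Jehanne~\cite{BMJ} from single equations to systems. Suppose that $F_1,\ldots,F_p\in\mathbb{Q}[z][[t]]$ satisfy
$$
F_i=t\,Q_i(F_1,\ldots,F_p,\Delta F_1,\ldots,\Delta F_p,t,z),\qquad 1\leq i\leq p,
$$
where the $Q_i$ are polynomials over $\mathbb{Q}$. Then every $F_i$ is algebraic over $\mathbb{Q}(t,z)$.

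\begin{proposition}\label{prop:reg}
For every regular language $\mathcal L$ over $\{\tR,\tO,\tA,\tD\}$, the series $\sum_{\omega\in\mathcal L}N(\omega)t^{|\omega|}$ is algebraic.
\end{proposition}

\begin{proof}
Take a deterministic finite automaton for $\mathcal L$, and replace each of the four variables by $t$ times its transition matrix. Then~\eqref{eq:U} becomes a system of the above form for the entries of $U$. So these entries are algebraic, and so are their values at $z=1$. The required series is a sum of entries of the matrix~\eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dumont}]
Corollary~\ref{cor:B} gives $|\Du_{2n}(2314)|=|\Du_{2n}(3124)|$. The descent tops of $\pi$ correspond to the symbols $\tD$ in $\tp(\pi)$ and to all symbols from $\{\tR,\tO\}$ except the last one. So the Dumont condition is a regular condition on the type word, and Proposition~\ref{prop:reg} proves the last assertion.

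For the explicit formula, Corollary~\ref{cor:B} allows us to take $\tau=3241$. Complementation maps $\Du_{2n}(3241)$ onto the set of $2314$-avoiding permutations of length $2n$ whose ascent bottoms are the odd letters. Call a word \emph{alternating} if it has $\tA$ in its even positions and nowhere else. We must sum $N(\omega)$ over the alternating words of length $2n$.

Let $W$ and $V$ be the parts of $U$ formed by the alternating words of odd and of even length, specialized at $\tR=\tO=\tD=1$ and $\tA=t$. Every word in $U$ begins with $\tR$, which in an alternating word must occupy an odd position. So~\eqref{eq:U} gives
$$
W=1+(1+z)V,\qquad V=t(W+\Delta W)+tV\bigl((1+z)W+\Delta W\bigr).
$$
In~\eqref{eq:T} every factor begins with $\tO$ or $\tR$, so the one-letter factor $\tO$ cannot occur in an alternating word of even length. The generating function we want is therefore $1/s$, where $s=1-tW(1)$. Eliminating $V$ yields
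$$
tz^2W^2-\bigl((1-t)z-s\bigr)W+sz-1=0.
$$

We apply the quadratic method (see~\cite{BMJ}). Completing the square gives
$$
\bigl(2tz^2W-(1-t)z+s\bigr)^2=-4tsz^3+(1+t)^2z^2-2s(1-t)z+s^2.
$$
The equation $z=s+tz+2tz^2W(z)$ has a unique power series solution $z=1+O(t)$, and this solution is a double root of the right-hand side. Writing it as $z=sy$, we find that $y=1+O(t)$ is a double root of
$$
f(y)=-4ts^2y^3+(1+t)^2y^2-2(1-t)y+1.
$$
Put $\delta=\sqrt{1-14t+t^2}$. The equation $3f-yf'=0$ reads $(1+t)^2y^2-4(1-t)y+3=0$, so
$$
3/y=2(1-t)+\delta\qquad\text{and}\qquad(1+t)^2y=2(1-t)-\delta.
$$
The equation $f'=0$ now reads $6ts^2y^2=1-t-\delta$. Hence
$$
54ts^2=(1-t-\delta)\bigl(2(1-t)+\delta\bigr)^2=(1-t)(1+34t+t^2)-\delta^3,
$$
which is the stated formula.
\end{proof}

\section{Final remarks, open problems}

Corollary~\ref{cor:B} places two of the equivalences in Conjecture~\ref{conj:B} in infinite families. We do not know whether the others, such as that of $2143$ with $3421$ or that of $3142$ with $3241$, also extend to patterns of every length.

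The bijection $\varphi$ is recursive, and the example in the introduction shows that it has to move the right-to-left maxima. A description without recursion would be welcome. It would also be useful to have a closed form for the algebraic series that counts $\Du_{2n}(2314)$.

\end{document}
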